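\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Remark}[theorem]{Remark}
\newtheorem{Problem}[theorem]{Problem}
\numberwithin{equation}{section}

\def\bM{\mathbb{M}}
\def\bR{\mathbb{R}}
\def\bA{\mathbf{A}}
\def\bB{\mathbf{B}}
\def\cF{\mathcal{F}}
\def\cK{\mathcal{K}}
\def\OM{\mathrm{OM}}
\def\OC{\mathrm{OC}}
\def\OMD{\mathrm{OMD}}
\def\Tr{\mathrm{Tr}\,}
\def\diag{\mathrm{diag}}
\def\eps{\varepsilon}
\def\<{\langle}
\def\>{\rangle}

\date{}
\begin{document}

\centerline{\LARGE Classification of the operator perspectives}
\medskip
\centerline{\LARGE satisfying the Ando-Hiai inequality}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{abstract}
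We determine all positive continuous functions $f$ with $f(1)=1$ whose operator perspectives
satisfy the Ando-Hiai inequality for all $p\ge1$, and all those for which it holds for all
$p\le1$. In the first case the inequality forces $f$ to be operator monotone. In the second it
forces $f$ to be operator monotone decreasing, operator convex with $f(0^+)=0$, or affine. We
also give an exact criterion for each single exponent $p\in(1,2]$, and show that the
monotonicity of a multivariable mean follows from the Ando-Hiai inequality.

\bigskip\noindent
{\it 2020 Mathematics Subject Classification:}
47A63, 47A64, 15A45

\medskip\noindent
{\it Key words and phrases:}
Ando-Hiai inequality, Operator perspective, Operator mean, Operator monotone function,
Operator convex function, Jensen operator inequality
\end{abstract}

\section{Introduction}

The operator perspective of a continuous function $f>0$ on $(0,\infty)$ is
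$$
P_f(A,B):=B^{1/2}f(B^{-1/2}AB^{-1/2})B^{1/2},\qquad A,B>0,
$$
see \cite{Ef,ENG}. Operator monotone $f$ with $f(1)=1$ give the operator means of Kubo and
Ando \cite{KA}. By the Ando-Hiai inequality for $P_f$ with exponent $p>0$ we mean
\begin{align}\label{AH}
A,B>0,\ P_f(A,B)\le I\ \implies\ P_f(A^p,B^p)\le I.
\end{align}
It was discovered in \cite{AH1} for $f(t)=t^\alpha$, $0\le\alpha\le1$, and $p\ge1$. Since then
a basic question has been which functions $f$ satisfy it. Scalars $A,B$ give the necessary
condition $f(t^p)\le f(t)^p$. One calls $f$ \emph{pmd} (power monotone decreasing) if this
condition holds for all $p\ge1$, and \emph{pmi} (power monotone increasing) if it holds for
all $0<p\le1$.

The known answers show that the scalar condition is sufficient within a class of functions
chosen in advance. Wada \cite{Wa1} proved that an operator monotone pmd function satisfies
\eqref{AH} for all $p\ge1$; see \cite{Wa2} for the optimality of this range and
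\cite{Ya,HSW1} for several variables. After work on power functions by Kian and Seo \cite{KS}
and Hiai \cite{Hi2} (surveyed in \cite{Hi3}), Hiai, Seo and Wada \cite{HSW2} proved \eqref{AH}
for all $p\le1$ when $f$ is pmi and is either operator monotone decreasing or operator convex
with $f(0^+)=0$. They asked whether further operator convex functions qualify. They suspected
that $wt^2+1-w$, $0<w<1$, does not, but had no counterexample \cite[Problem 3.12]{HSW2}. For
$f=t^nh$ with $n\ge2$ and $h$ operator monotone and pmi, they proved \eqref{AH} for $p\le1/2$
and asked about the remaining exponents \cite[Problem 4.8]{HSW2}.

In this paper no class is chosen in advance. For an arbitrary continuous $f>0$ with $f(1)=1$
we prove that
\begin{align}
\mbox{\eqref{AH} for all $p\ge1$}\ &\iff\ \mbox{$f$ is pmd and operator monotone},
\label{F-1.2}\\[1mm]
\mbox{\eqref{AH} for all $p\le1$}\ &\iff\ \mbox{$f$ is pmi and }
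\begin{cases}
\mbox{operator convex with $f(0^+)=0$, or}\\
\mbox{operator monotone decreasing, or}\\
\mbox{affine}.
\end{cases}\label{F-1.3}
\end{align}
The implications from right to left are those of \cite{Wa1,HSW2}, apart from the elementary
affine case. The converse implications are the main results. They say that operator
monotonicity and operator convexity are consequences of the Ando-Hiai inequality, and that the
known examples, together with the arithmetic means, are the only ones. For every other $f$ the
inequality fails for all $p\ne1$ sufficiently close to $1$. This settles Problem 3.12 of
\cite{HSW2}, and shows that no $t^nh$ with $n\ge2$ other than $t^2$ satisfies \eqref{AH} for
all $p\le1$. For characterizations of operator monotonicity by other inequalities involving
means, see \cite{AH2}.

Our starting point is to let the matrices degenerate along a common subspace. A congruence
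invariant map still depends on the vanishing blocks in the limit, but this dependence
disappears if one first takes a power $q<1$ of the variables. The Ando-Hiai inequality thus
turns into a Jensen inequality for compressions. Matrices with widely separated eigenvalues
are a familiar source of counterexamples for power inequalities (a recent instance is
\cite{Vu}); here they yield a structural conclusion about $f$.

Section 2 collects notation and the known results that we use. In Section 3 we derive the
Jensen inequality, in any number of variables. Section 4.1 proves \eqref{F-1.2} and its
multivariable version, and Section 4.2 characterizes \eqref{AH} for each single $p\in(1,2]$.
Section 5 is devoted to \eqref{F-1.3}, where two further arguments are needed to exclude the
remaining operator convex functions. In Section 6 we describe the set of admissible exponents
for $t^nh$.

\section{Operator perspectives and certain classes of functions}

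We write $\bM_d^{++}$ for the positive definite $d\times d$ matrices and $\|\cdot\|$ for the
operator norm. Let $\cF$ be the set of positive continuous functions on $(0,\infty)$. As in
\cite{HSW2}, its subsets of operator monotone, operator convex and operator monotone
decreasing functions are denoted by $\OM_+$, $\OC_+$ and $\OMD_+$. A superscript $1$ adds the
condition $f(1)=1$. With $\widetilde f(t):=tf(1/t)$ and $f^*(t):=1/f(1/t)$ one has
\begin{align}\label{F-2.1}
P_{\widetilde f}(A,B)=P_f(B,A),\qquad P_{f^*}(A,B)=P_f(A^{-1},B^{-1})^{-1}.
\end{align}
For convex $f\in\cF$ the limits $f(0^+)$ and $f'(\infty):=\lim_{t\to\infty}f(t)/t$ exist in
$[0,\infty]$, and they are interchanged by $f\mapsto\widetilde f$.

By an \emph{$N$-variable perspective} we mean a family $M$ of continuous maps
$(\bM_d^{++})^N\to\bM_d^{++}$, $d\ge1$, such that
$$
M(S^*\bA S)=S^*M(\bA)S\quad\mbox{for invertible $S$},\qquad
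M(\bA\oplus\bB)=M(\bA)\oplus M(\bB);
$$
compare the regular mappings of \cite{Ha}. Operations on tuples $\bA=(A_1,\dots,A_N)$ are
taken componentwise. Examples are $P_f$ for every $f\in\cF$, the Karcher mean and the power
means. No monotonicity or convexity is assumed.

Let $\Lambda(M)$ be the set of $p>0$ such that $M(\bA)\le I$ implies $M(\bA^p)\le I$ for
matrices of all sizes, and put $\Lambda(f):=\Lambda(P_f)$. By homogeneity, $p\in\Lambda(M)$
if and only if
\begin{align}\label{F-2.2}
\|M(\bA^p)\|\le\|M(\bA)\|^p\qquad\mbox{for all $\bA$}.
\end{align}
Hence $\Lambda(M)$ is closed in $(0,\infty)$ and closed under multiplication. In particular,
if it accumulates at $1$ from the right, then it contains $[1,\infty)$, and if it accumulates
at $1$ from the left, then it contains $(0,1]$. By \eqref{F-2.1},
$\Lambda(\widetilde f)=\Lambda(f)$.

Given $f\in\cF$ and $A,B>0$, put $T:=P_f(A,B)^{1/2}$. Then there is a $C>0$ such that
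\begin{align}\label{F-2.3}
A=TA_0T,\quad B=TB_0T,\qquad\mbox{where}\quad A_0=Cf(C)^{-1},\quad B_0=f(C)^{-1}.
\end{align}
Indeed, $A_0:=T^{-1}AT^{-1}$ and $B_0:=T^{-1}BT^{-1}$ satisfy $P_f(A_0,B_0)=I$, which says
that $f(C)=B_0^{-1}$ for $C:=B_0^{-1/2}A_0B_0^{-1/2}$. Conversely, \eqref{F-2.3} with any
$T,C>0$ gives $P_f(A,B)=T^2$.

For $f\in\cF^1$ the set $\Lambda(f)$ does not change if matrices are replaced by operators on
an infinite-dimensional Hilbert space. In one direction, take direct sums with the identity.
In the other, replace $T\le I$ and $C$ in \eqref{F-2.3} by $ETE+E^\perp$ and $ECE+E^\perp$
with $E$ a finite rank projection, and take strong limits as $E\nearrow I$.

We use the following known facts. For (A) and (B) see \cite{HP,Bh,Hi1}.
\begin{itemize}
\item[(A)] If $\varphi$ is operator convex on $[0,\infty)$ with $\varphi(0)=0$, then
$\varphi(TAT)\le T\varphi(A)T$ for $A\ge0$ and $0\le T\le I$.
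\item[(B)] An operator monotone function on $(0,\infty)$ is operator concave, and a positive
operator concave one is operator monotone. An operator convex $f$ on $(0,\infty)$ is analytic
and $(f(t)-f(1))/(t-1)$ is operator monotone. Consequently $f(t)=O(t^2)$ as $t\to\infty$.
\item[(C)] For $f\in\cF$ the three conditions ``$f\in\OC_+$ and $f(0^+)=0$'',
``$f(t)/t\in\OM_+$'' and ``$\widetilde f\in\OMD_+$'' are equivalent
\cite[Proposition 2.1]{HSW2}.
\item[(D)] If $f$ is pmi and either $f\in\OMD_+^1$, or $f\in\OC_+^1$ with $f(0^+)=0$, then
$(0,1]\subseteq\Lambda(f)$ \cite[Corollary 3.8]{HSW2}.
\end{itemize}

\section{From the Ando-Hiai inequality to the Jensen inequality}

The aim of this section is the following theorem.

\begin{theorem}\label{T-3.1}
Let $M$ be an $N$-variable perspective.
\begin{itemize}
\item[\rm(1)] If $\Lambda(M)$ accumulates at $1$ from the right, then
$V^*M(\bA)V\le M(V^*\bA V)$ for every $\bA$ and every injective rectangular matrix $V$. In
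particular, $M$ is jointly concave and monotone.
\item[\rm(2)] If $\Lambda(M)$ accumulates at $1$ from the left, then
$V^*M(\bA)V\ge M(V^*\bA V)$ for all such $\bA$ and $V$. In particular, $M$ is jointly convex.
\end{itemize}
\end{theorem}

We need two limit formulas. Put $T_\eps:=I_d\oplus\eps I_m$, and write matrices of size $d+m$
in the corresponding block form.

\begin{lemma}\label{L-3.2}
For $A\in\bM_{d+m}^{++}$ and $0<q<1$,
$$
\lim_{\eps\searrow0}T_{\eps^q}^{-1}(T_\eps AT_\eps)^qT_{\eps^q}^{-1}
=(A_{11})^q\oplus\bigl((A^{-1})_{22}\bigr)^{-q}.
$$
\end{lemma}

\begin{proof}
Put $A_\eps:=T_\eps AT_\eps=(A_{11}\oplus0)+O(\eps)$. Since $A_{11}>0$, the Riesz integral
formula shows that the spectral projection $E_\eps$ of $A_\eps$ for its $d$ largest
eigenvalues is $E+O(\eps)$, where $E:=I_d\oplus0$. The unitary polar factor $U_\eps$ of
$E_\eps E+E_\eps^\perp E^\perp$ satisfies $U_\eps=I+O(\eps)$ and $U_\eps EU_\eps^*=E_\eps$.
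Thus we may write
$$
A_\eps=U_\eps(X_\eps\oplus\eps^2Y_\eps)U_\eps^*,
$$
and $X_\eps\to A_{11}$. Moreover
$\eps^2A_\eps^{-1}=(\eps T_\eps^{-1})A^{-1}(\eps T_\eps^{-1})\to0\oplus(A^{-1})_{22}$, so
$Y_\eps^{-1}\to(A^{-1})_{22}$. Now
$$
T_{\eps^q}^{-1}A_\eps^qT_{\eps^q}^{-1}=W_\eps(X_\eps^q\oplus Y_\eps^q)W_\eps^*,\qquad
W_\eps:=T_{\eps^q}^{-1}U_\eps T_{\eps^q}.
$$
The diagonal blocks of $W_\eps$ are those of $U_\eps$, and its off-diagonal blocks are
$O(\eps^{1-q})$. Hence $W_\eps\to I$.
\end{proof}

\begin{lemma}\label{L-3.3}
Let $\bA\in(\bM_{d+m}^{++})^N$ and let $V$ be a $(d+m)\times d$ matrix of rank $d$. There are
$\bA_\eps\in(\bM_{d+m}^{++})^N$ such that, for every $N$-variable perspective $M$ and every
$0<q<1$,
$$
M(\bA_\eps)\longrightarrow V^*M(\bA)V\oplus0,\qquad
M(\bA_\eps^q)\longrightarrow M((V^*\bA V)^q)\oplus0\qquad(\eps\searrow0).
$$
\end{lemma}

\begin{proof}
Choose an invertible $S$ whose first $d$ columns form $V$, and put
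$\bA_\eps:=T_\eps S^*\bA ST_\eps$. The first limit follows from
$M(\bA_\eps)=T_\eps S^*M(\bA)ST_\eps$. Next,
$$
M(\bA_\eps^q)=T_{\eps^q}\,M\bigl(T_{\eps^q}^{-1}\bA_\eps^qT_{\eps^q}^{-1}\bigr)\,T_{\eps^q}.
$$
By Lemma \ref{L-3.2} the argument of $M$ on the right converges to $(V^*\bA V)^q\oplus\bB$
for some positive definite tuple $\bB$. The second limit follows because $M$ is continuous
and respects direct sums.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-3.1}]
(1)\enspace
Let $p>1$ belong to $\Lambda(M)$. Applying \eqref{F-2.2} to $\bA_\eps^{1/p}$ and using Lemma
\ref{L-3.3}, we obtain
$$
\|V^*M(\bA)V\|\le\|M((V^*\bA V)^{1/p})\|^p.
$$
Letting $p\searrow1$ gives $\|V^*M(\bA)V\|\le\|M(V^*\bA V)\|$ for every injective $V$. Replace
$V$ by $VR$ with $R:=M(V^*\bA V)^{-1/2}$. The right-hand side becomes $1$, so
$V^*M(\bA)V\le R^{-2}=M(V^*\bA V)$. For the tuple $\bA\oplus\bB$ and $V^*=[I\ \ I]$ this reads
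$M(\bA)+M(\bB)\le M(\bA+\bB)$. Homogeneity then gives concavity, and positivity and
continuity give monotonicity.

(2)\enspace
If $p<1$ belongs to $\Lambda(M)$, then \eqref{F-2.2} applied to $\bA_\eps$ gives
\begin{align}\label{F-3.1}
\|M((V^*\bA V)^p)\|\le\|V^*M(\bA)V\|^p.
\end{align}
Let $p\nearrow1$, and argue as above with $R:=(V^*M(\bA)V)^{-1/2}$.
\end{proof}

\section{Exponents greater than one}

\subsection{All exponents $p\ge1$}

\begin{theorem}\label{T-4.1}
For an $N$-variable perspective $M$ the following conditions are equivalent:
\begin{itemize}
\item[\rm(i)] $[1,\infty)\subseteq\Lambda(M)$;
\item[\rm(ii)] $\Lambda(M)$ accumulates at $1$ from the right;
\item[\rm(iii)] $M$ is monotone, and $M(\bA)=I$ implies $M(\bA^p)\le I$ for $1\le p\le2$.
\end{itemize}
\end{theorem}

\begin{proof}
(i)\,$\iff$\,(ii) was noted in Section 2, and together they imply (iii) by Theorem
\ref{T-3.1}. The proof of (iii)\,$\implies$\,(i) follows \cite{Wa1,HSW1}. Suppose that
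$T:=M(\bA)^{1/2}\le I$, and put $\bA_0:=T^{-1}\bA T^{-1}$, so that $M(\bA_0)=I$. For
$1\le p\le2$, (A) gives $\bA^p\le T\bA_0^pT$ componentwise. Hence
$M(\bA^p)\le TM(\bA_0^p)T\le I$. Thus $\Lambda(M)$ contains $[1,2]$, and so $[1,\infty)$.
\end{proof}

In two variables we obtain \eqref{F-1.2}.

\begin{theorem}\label{T-4.2}
For $f\in\cF^1$ the following conditions are equivalent:
\begin{itemize}
\item[\rm(i)] $P_f$ satisfies \eqref{AH} for all $p\ge1$;
\item[\rm(ii)] $P_f$ satisfies \eqref{AH} for a sequence of exponents $p_k>1$ tending to $1$;
\item[\rm(iii)] $f$ is operator monotone and pmd.
\end{itemize}
\end{theorem}

\begin{proof}
Since $f(A)=P_f(A,I)$, monotonicity of $P_f$ implies $f\in\OM_+$, and the converse is in
\cite{KA}. By \eqref{F-2.3}, the second condition in Theorem \ref{T-4.1}\,(iii) says that
$f(t^p)\le f(t)^p$ for $1\le p\le2$. By iteration this is the pmd property.
\end{proof}

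\begin{Remark}\rm
Monotonicity of $M$ on $\bM_d^{++}$ already follows from the Ando-Hiai inequality for matrices
of size $d+1$ and exponents $p_k\searrow1$. Indeed, apply the proof of Theorem
\ref{T-3.1}\,(1) to $\bA\oplus\mathbf x$, where $\mathbf x\in(0,\infty)^N$, with
$V^*=[I_d\ \ \xi]$ for a vector $\xi$. It gives $M(\bA+\mathbf x\,\xi\xi^*)\ge M(\bA)$. Now let
$\mathbf x$ tend to a coordinate vector and iterate.
\end{Remark}

\subsection{A single exponent}

For one fixed exponent the inequality places $f$ near an operator monotone function in a
precise sense. We allow different functions in the hypothesis and the conclusion.

\begin{theorem}\label{T-4.4}
Let $f,g\in\cF$ and $1<p\le2$. The following conditions, in which $A,B$ range over positive
definite matrices of all sizes, are equivalent:
\begin{itemize}
\item[\rm(i)] $P_f(A,B)\le I$ implies $P_g(A^p,B^p)\le I$;
\item[\rm(ii)] there is an $h\in\OM_+$ such that $g(t^p)\le h(t^p)\le f(t)^p$ for all $t>0$;
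\item[\rm(iii)] $P_g(A^p,B^p)\le\|P_f(A,B)\|^{p-1}P_f(A,B)$.
\end{itemize}
The implication {\rm(i)}\,$\implies$\,{\rm(ii)} holds for every $p>1$.
\end{theorem}

The proof uses an operator analogue of the sandwich theorem in \cite{BMN}. We obtain it by a
duality argument in the spirit of \cite{EW}.

\begin{lemma}\label{L-4.5}
Let $g,F\in\cF$, and assume that $V^*g(C)V\le F(V^*CV)$ for all positive definite matrices $C$
and all isometries $V$. Then $g\le h\le F$ for some $h\in\OM_+$.
\end{lemma}

\begin{proof}
Fix $0<t_1<\dots<t_m$. Let $\cK$ be the set of $y\in\bR^m$ such that
$g(t_i)\le h(t_i)\le y_i$ for all $i$, for some operator concave function $h$ on $[t_1,t_m]$.
We claim that
\begin{align}\label{F-4.1}
\inf_{y\in\cK}\sum_i\nu_iy_i\le\sum_i\nu_iF(t_i)
\end{align}
for every probability vector $\nu$ with positive entries.

Put $D:=\diag(t_1,\dots,t_m)$ and $v:=(\nu_i^{1/2})_i$. Consider the problem of maximizing
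$\sum_ig(t_i)\<v,E_iv\>$ over $m\times m$ matrices $E_i\ge0$ with $\sum_iE_i=I$ and
$\sum_it_iE_i=D$. The spectral projections of $D$ are feasible. For any feasible $(E_i)$, the
assumption with $C:=\bigoplus_it_iI_m$ and $V^*:=[E_1^{1/2}\ \cdots\ E_m^{1/2}]$ gives
$\sum_ig(t_i)E_i\le F(D)$. So the maximum is at most $\sum_i\nu_iF(t_i)$.

The dual semidefinite program minimizes $\Tr(DX+Y)$ over Hermitian $X,Y$ with
$t_iX+Y\ge g(t_i)vv^*$ for all $i$. It is strictly feasible, so there is no duality gap.
Hence for every $\delta>0$ there are $X,Y$ with
$$
t_iX+Y>g(t_i)vv^*\quad(1\le i\le m),\qquad\Tr(DX+Y)\le\sum_i\nu_iF(t_i)+\delta.
$$
On $[t_1,t_m]$ we have $tX+Y>0$, and we define
$$
h(t):=\min\{\<w,(tX+Y)w\>:\<v,w\>=1\}.
$$
Then $h(t_i)\ge g(t_i)$. The choice $w=\nu_i^{-1/2}e_i$ gives
$\nu_ih(t_i)\le(t_iX+Y)_{ii}$, so $\sum_i\nu_ih(t_i)\le\Tr(DX+Y)$. If $Z$ is Hermitian with
spectrum in $[t_1,t_m]$, then diagonalizing $Z$ shows that
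$$
\<\zeta,h(Z)\zeta\>=\min\{\<w,(X\otimes Z+Y\otimes I)w\>:(v^*\otimes I)w=\zeta\}.
$$
This is concave in $Z$. Thus $h$ is operator concave, and \eqref{F-4.1} follows.

The set $\cK$ is convex, upward closed and contained in $[0,\infty)^m$. If $(F(t_i))_i$ were
outside its closure, a probability vector would separate them strictly, and would still do so
after being mixed with a small multiple of $(1,\dots,1)$. This contradicts \eqref{F-4.1}. So
there is an operator concave $h$ on $[t_1,t_m]$ with $g(t_i)\le h(t_i)\le F(t_i)+1/m$ for all
$i$.

Finally, let the sets $\{t_1,\dots,t_m\}$ increase to a dense subset of $(0,\infty)$. The
resulting concave functions are eventually bounded at each point of this subset, so a
subsequence converges locally uniformly \cite[Theorem 10.9]{Ro}. The limit is operator concave
and lies between $g$ and $F$. It belongs to $\OM_+$ by (B).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-4.4}]
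(i)\,$\implies$\,(ii).\enspace
Let $p>1$ and $F(t):=f(t^{1/p})^p$. By homogeneity, (i) means that
$\|P_g(A^p,B^p)\|\le\|P_f(A,B)\|^p$. Given $C>0$ and an isometry $V$, put $D:=V^*CV$ and
$R:=F(D)^{-1/2}$. Take $\bA_\eps$ as in Lemma \ref{L-3.3} for the pair $(C,I)$ and the matrix
$VR$, and apply the norm inequality to $\bA_\eps^{1/p}$. Since $R$ commutes with $D$, the
limit is
$$
\|RV^*g(C)VR\|\le\big\|P_f\bigl((RDR)^{1/p},R^{2/p}\bigr)\big\|^p
=\big\|F(D)^{-1/p}f(D^{1/p})\big\|^p=1.
$$
Thus $V^*g(C)V\le F(V^*CV)$, and Lemma \ref{L-4.5} gives (ii).

(ii)\,$\implies$\,(iii).\enspace
We may assume that $\|P_f(A,B)\|=1$, so that $T\le I$ in \eqref{F-2.3}. By (A) and the
monotonicity of $P_h$,
$$
P_g(A^p,B^p)\le P_h(A^p,B^p)\le TP_h(A_0^p,B_0^p)T=Th(C^p)f(C)^{-p}T\le T^2.
$$

(iii)\,$\implies$\,(i) is immediate.
\end{proof}

\begin{Remark}\rm
One exponent does not force operator monotonicity. Let $1<p\le2$ and $h(t):=2t/(1+t)$, so that
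$h(t^p)^{1/p}<h(t)$ for $t\ne1$. By Theorem \ref{T-4.4}, every continuous $f$ with
$h(t^p)^{1/p}\le f(t)\le h(t)$ satisfies \eqref{AH} for this $p$. Such an $f$ need not even be
increasing.
\end{Remark}

\section{Exponents less than one}

We now turn to \eqref{F-1.3}.

\begin{theorem}\label{T-5.1}
For $f\in\cF^1$ the following conditions are equivalent:
\begin{itemize}
\item[\rm(i)] $P_f$ satisfies \eqref{AH} for all $p\in(0,1]$;
\item[\rm(ii)] $P_f$ satisfies \eqref{AH} for a sequence of exponents $p_k<1$ tending to $1$;
\item[\rm(iii)] $f$ is pmi, and one of the following holds:
\begin{itemize}
\item[\rm(a)] $f$ is operator convex and $f(0^+)=0$;
\item[\rm(b)] $f$ is operator monotone decreasing;
\item[\rm(c)] $f(t)=1-w+wt$ for some $w\in[0,1]$.
\end{itemize}
\end{itemize}
\end{theorem}

Theorem \ref{T-3.1} will give operator convexity. We must then deal with the operator convex
functions for which both $f(0^+)$ and $f'(\infty)$ are nonzero. Section 5.1 treats the case
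where both are finite, and Section 5.2 the other case.

\subsection{Functions of linear growth}

\begin{lemma}\label{L-5.2}
Let $f\in\cF^1$ be convex, with $f(0^+)$ and $f'(\infty)$ finite. If $\Lambda(f)$ contains some
$p<1$, then $f$ is affine.
\end{lemma}

\begin{proof}
The function $k(t):=f(0^+)+f'(\infty)t-f(t)$ is concave and nonnegative, and $k(t)/(1+t)\to0$
as $t\to0$ and as $t\to\infty$. Let $E\ne Q$ be $2\times2$ projections of rank one, and put
$$
A_\eps:=E+\eps E^\perp,\qquad B_\eps:=Q+\eps Q^\perp.
$$
The matrix $B_\eps^{-1/2}A_\eps B_\eps^{-1/2}$ has determinant $1$ and trace at least
$\eps^{-1}\Tr EQ^\perp$. So its eigenvalues tend to $0$ and $\infty$ as $\eps\searrow0$. It
follows that $0\le P_k(A_\eps,B_\eps)\le o(1)(A_\eps+B_\eps)$, and therefore
$$
P_f(A_\eps,B_\eps)\longrightarrow Z:=f'(\infty)E+f(0^+)Q.
$$
Since $A_\eps^p=A_{\eps^p}$ and $B_\eps^p=B_{\eps^p}$, inequality \eqref{F-2.2} gives
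$\|Z\|\le\|Z\|^p$, that is, $\|Z\|\le1$. Letting $Q\to E$ we get $f'(\infty)+f(0^+)\le1$, so
$k(1)=0$. A nonnegative concave function on $(0,\infty)$ with a zero vanishes identically.
\end{proof}

\subsection{Functions of superlinear growth}

\begin{proposition}\label{P-5.3}
If $f\in\cF^1$ satisfies $(0,1]\subseteq\Lambda(f)$ and $f'(\infty)=\infty$, then $f(0^+)=0$.
\end{proposition}

Throughout this subsection $f\in\cF^1$ satisfies $(0,1]\subseteq\Lambda(f)$. Then $f$ is pmi,
and $f$ and $\widetilde f$ are operator convex by Theorem \ref{T-3.1}. In particular $f$ is
analytic. Put
$$
\phi(x):=\log f(e^x),\qquad\sigma(x):=x\phi'(x)-\phi(x).
$$
The pmi property says that $\phi(px)\le p\phi(x)$ for $p\le1$. Differentiating at $p=1$ gives
$\sigma\ge0$, so $\phi(x)/x$ is nondecreasing on each half-line.

We first compute the derivative of \eqref{AH} at $p=1$ for certain $3\times3$ matrices. Given
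distinct points $c_i=e^{x_i}$, $i=1,2,3$, put
$$
a_i:={c_i\over f(c_i)},\qquad b_i:={1\over f(c_i)},\qquad
\lambda_{ij}:={f(c_i)-f(c_j)\over c_i-c_j},\qquad\rho_{ij}:=f(c_i)-c_i\lambda_{ij},
$$
with $\lambda_{ii}:=f'(c_i)$. Both $\lambda_{ij}$ and $\rho_{ij}$ are symmetric in $i,j$.
Further put
$$
\ell(x,y):=\int_0^\infty{xy\,ds\over(x+s)(y+s)}=xy\,{\log x-\log y\over x-y},\qquad
\ell(x,x)=x,
$$
$$
\kappa_{ij}:=\lambda_{ij}\ell(a_i,a_j),\qquad\tau_{ij}:=\rho_{ij}\ell(b_i,b_j).
$$
Note that $\kappa_{ii}=\phi'(x_i)$ and $\tau_{ii}=1-\phi'(x_i)$.

\begin{lemma}\label{L-5.4}
For every unit vector $\xi\in\bR^3$ with $\xi_1+\xi_2+\xi_3=0$ there are numbers
$\theta_{ij},\eta_{ij}\in[2/3,1]$, symmetric in $i,j$, such that
\begin{align}\label{F-5.1}
\sum_{i,j=1}^3\xi_i\xi_j(\theta_{ij}\kappa_{ij}+\eta_{ij}\tau_{ij})
\le2\sum_{i=1}^3\sigma(x_i).
\end{align}
\end{lemma}

\begin{proof}
Put $A_0:=\diag(a_i)$, $B_0:=\diag(b_i)$, $Y:=I+{1\over2}\xi\xi^*$ and $T:=Y^{-1/2}$. The
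matrices $A:=TA_0T$ and $B:=TB_0T$ satisfy $P_f(A,B)=T^2\le I$. The unit vector
$v:=(1,1,1)/\sqrt3$ is fixed by $T$. Hence
$$
\Phi(p):=\<v,P_f(A^p,B^p)v\>=\<v,P_f(T^{-1}A^pT^{-1},T^{-1}B^pT^{-1})v\>
$$
satisfies $\Phi(p)\le1=\Phi(1)$ for $p\le1$. Thus $\Phi'(1)\ge0$.

We compute $\Phi'(1)$. The Daleckii-Krein formula \cite[Theorem V.3.3]{Bh} shows that the
derivative of $P_f$ in its first variable at $(A_0,B_0)$ is the Schur product with
$[\lambda_{ij}]$. By \eqref{F-2.1}, the derivative in the second variable is the Schur product
with the divided differences of $\widetilde f$ at the points $1/c_i$, and these are the
$\rho_{ij}$. Therefore
\begin{align}\label{F-5.2}
\Phi'(1)={1\over3}\sum_{i,j}(\lambda_{ij}H_{ij}+\rho_{ij}K_{ij}),
\end{align}
where $H:=T^{-1}(A\log A)T^{-1}$ and $K:=T^{-1}(B\log B)T^{-1}$. We use
$$
t\log t=\int_0^\infty\biggl({t^2\over t+s}-{t\over1+s}\biggr){ds\over s},\qquad
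T^{-1}A(A+sI)^{-1}AT^{-1}=A_0(A_0+sY)^{-1}A_0.
$$
With $R_s:=(A_0+sI)^{-1}$, the formula for the inverse of a rank one perturbation gives
$$
A_0\log A_0-H=\int_0^\infty A_0\bigl(R_s-(A_0+sY)^{-1}\bigr)A_0\,{ds\over s}
={1\over2}\int_0^\infty{A_0R_s\xi\xi^*R_sA_0\over1+{1\over2}s\<\xi,R_s\xi\>}\,ds.
$$
The denominator lies in $[1,3/2]$. Hence
$$
H_{ij}=\delta_{ij}a_i\log a_i-\tfrac12\xi_i\xi_j\theta_{ij}\ell(a_i,a_j)
$$
with symmetric $\theta_{ij}\in[2/3,1]$. The same formula holds for $K$, with $b_i$ and some
$\eta_{ij}\in[2/3,1]$. Finally,
$$
\lambda_{ii}a_i\log a_i+\rho_{ii}b_i\log b_i
=\phi'(x_i)\log a_i+(1-\phi'(x_i))\log b_i=\sigma(x_i).
$$
Substituting into \eqref{F-5.2} yields \eqref{F-5.1}.
\end{proof}

If $f(0^+)>0$ and $f'(\infty)=\infty$, then $t/f(t)$ tends to $0$ at both ends of
$(0,\infty)$. We shall violate \eqref{F-5.1} by taking $c_2$ large and $c_3$ small with
$a_2=a_3$. The next lemma chooses these points so that the right-hand side of \eqref{F-5.1}
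is negligible.

\begin{lemma}\label{L-5.5}
Assume that $f(0^+)>0$ and $f'(\infty)=\infty$. There is a sequence of values $L\to\infty$,
with associated points $x_2\to+\infty$ and $x_3\to-\infty$, such that for $j=2,3$
$$
\phi(x_j)-x_j=L,\qquad x_j=O(L),\qquad\phi'(x_j)=O(1),\qquad\sigma(x_j)=o(L),
$$
and moreover $\phi(x_3)\le L/2+o(L)$.
\end{lemma}

\begin{proof}
Let $\alpha_2$ and $\alpha_3$ be the limits of the monotone function $\phi(x)/x$ at $+\infty$
and at $-\infty$, respectively. By (B), applied to $f$ and $\widetilde f$, we have
$\alpha_2\le2$ and $\alpha_3\ge-1$. Since $f(t)>t$ for some $t>1$, we have $\alpha_2>1$. Since
$f(0^+)>0$, we have $\alpha_3\le0$.

Put $\psi(x):=\phi(x)-x$. Then $\psi(x)\to\infty$ as $x\to\pm\infty$, and
$x\psi'(x)=\psi(x)+\sigma(x)\ge\psi(x)>0$ for large $|x|$. So for large $L$ the equation
$\psi(x)=L$ has differentiable solutions $x_2(L)\to+\infty$ and $x_3(L)\to-\infty$. They
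satisfy
\begin{align}\label{F-5.3}
{d|x_j|\over dL}={1\over|\psi'(x_j)|}\le{|x_j|\over L}\ \longrightarrow
\ \gamma_j:={1\over|\alpha_j-1|}\qquad(j=2,3).
\end{align}
In particular $x_j=O(L)$, and $\phi(x_3)/L\to|\alpha_3|/(1+|\alpha_3|)\le1/2$.

The function $u(L):=|x_2|+|x_3|$ satisfies $u(L)/L\to\gamma_2+\gamma_3$. The mean value
theorem on the intervals $[k,2k]$ gives a sequence of values $L\to\infty$ along which
$u'(L)\to\gamma_2+\gamma_3$. By \eqref{F-5.3}, both $1/|\psi'(x_j)|$ must tend to $\gamma_j$
along this sequence. As $\psi'(x_j)$ has the sign of $\alpha_j-1$, this means that
$\phi'(x_j)\to\alpha_j$. Hence $\sigma(x_j)=x_j(\phi'(x_j)-\phi(x_j)/x_j)=o(L)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P-5.3}]
Suppose that $f(0^+)>0$. Take $x_1:=0$, and $x_2,x_3$ from Lemma \ref{L-5.5}. Then
$$
a_1=b_1=c_1=1,\qquad a_2=a_3=a:=e^{-L},\qquad c_2\to\infty,\qquad c_3\to0.
$$
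The right-hand side of \eqref{F-5.1} is $o(L)$, and the diagonal entries $\kappa_{ii}$,
$\tau_{ii}$ are bounded. Since $f(c_j)=c_j/a$ for $j=2,3$, we have $\lambda_{23}=1/a$ and
$\rho_{23}=0$. Hence $\kappa_{23}=1$ and $\tau_{23}=0$. For $j=2,3$ the definitions also give
$$
\kappa_{1j}={c_j-a\over c_j-1}\cdot{L\over1-a},\qquad
\tau_{1j}={1-a\over1-c_j}\cdot{\log b_j\over b_j-1}.
$$
For every $b>0$ one has $0<(\log b)/(b-1)\le1+\max\{0,\log(1/b)\}$. Here
$\log(1/b_j)=\phi(x_j)$, which is $O(L)$ for $j=2$ and at most $L/2+o(L)$ for $j=3$. Therefore
$$
\kappa_{12}=L+o(L),\qquad\kappa_{13}=o(L),\qquad\tau_{12}=o(L),\qquad
0\le\tau_{13}\le L/2+o(L).
$$
Choose $\xi:=(1,4,-5)/\sqrt{42}$. The left-hand side of \eqref{F-5.1} is then
$$
{2\over42}\bigl(4\theta_{12}\kappa_{12}-5\eta_{13}\tau_{13}\bigr)+o(L)
\ge{2\over42}\biggl({8\over3}-{5\over2}\biggr)L+o(L)={L\over126}+o(L).
$$
This contradicts \eqref{F-5.1}.
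\end{proof}

\subsection{Proof of the classification and consequences}

\begin{proof}[Proof of Theorem \ref{T-5.1}]
(i)\,$\iff$\,(ii) was noted in Section 2.

(iii)\,$\implies$\,(i).\enspace
Cases (a) and (b) are (D). In case (c), operator concavity of $t^p$ gives
$wA^p+(1-w)B^p\le(wA+(1-w)B)^p\le I$ whenever $wA+(1-w)B\le I$.

(i)\,$\implies$\,(iii).\enspace
Scalars show that $f$ is pmi. By Theorem \ref{T-3.1}, $f$ and $\widetilde f$ are operator
convex. If $f(0^+)=0$, we have (a). If $f'(\infty)=0$, then $\widetilde f(0^+)=0$, and (C)
gives (b). Otherwise $f(0^+)$ and $f'(\infty)$ are both positive. Proposition \ref{P-5.3},
applied to $f$ and to $\widetilde f$, shows that both are finite. Then Lemma \ref{L-5.2} gives
(c).
\end{proof}

\begin{corollary}\label{C-5.6}
If $f\in\cF^1$ satisfies neither Theorem \ref{T-4.2}\,{\rm(iii)} nor Theorem
\ref{T-5.1}\,{\rm(iii)}, then $1$ is an isolated point of $\Lambda(f)$. This is the case for
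the operator convex pmi function $f(t)=wt^2+1-w$, for every $0<w<1$.
\end{corollary}

This answers \cite[Problem 3.12]{HSW2}. The opposite inequality is classified by passing to
$f^*$ in \eqref{F-2.1}. This operation exchanges pmi and pmd, and by (C) it preserves $\OM_+^1$
and the classes (a) and (b).

\begin{corollary}\label{C-5.7}
Let $f\in\cF^1$, and consider the implication
$$
A,B>0,\ P_f(A,B)\ge I\ \implies\ P_f(A^p,B^p)\ge I.
$$
\begin{itemize}
\item[\rm(1)] It holds for all $p\ge1$ if and only if $f$ is operator monotone and pmi.
\item[\rm(2)] It holds for all $p\in(0,1]$ if and only if $f$ is pmd and either satisfies
{\rm(a)} or {\rm(b)} of Theorem \ref{T-5.1}, or equals $(1-w+wt^{-1})^{-1}$ for some
$w\in[0,1]$.
\end{itemize}
\end{corollary}

\section{Range of the exponent for $t^nh$}

We use two more results from \cite{HSW2}. For $h\in\OM_+^1$ and an integer $m\ge1$, the
inverse function of $t^mh(t)$ belongs to $\OM_+^1$ \cite[Lemma 4.2]{HSW2}. If $h$ is also pmi
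and $n\ge2$, then $(0,1/2]\subseteq\Lambda(t^nh)\subseteq(0,1]$ \cite[Corollary 4.5]{HSW2}.

\begin{proposition}\label{P-6.1}
Let $h\in\OM_+^1$ be pmi, let $n\ge2$ be an integer, and assume that $f:=t^nh$ is not the
function $t^2$. Then there is a $p_*\in[1/2,1)$ such that
$$
\Lambda(f)=(0,p_*]\cup\{1\}.
$$
\end{proposition}

\begin{proof}
A function in $\OM_+^1$ is at most $t$ for $t\ge1$, whereas $f(t)/t=t^{n-1}h(t)>t$ for $t>1$.
So by (C), $f$ is not in class (a), and it is clearly not in class (b) or (c). By Theorem
\ref{T-5.1}, the set $\Lambda(f)\setminus\{1\}$ has a largest element $p_*\in[1/2,1)$. It
remains to prove that $qp_*\in\Lambda(f)$ for $0<q<1$.

Let $k$ be the inverse function of $t^{n-1}h(t)$, and put $\Gamma(t):=tk^*(t)$. By (C),
$\Gamma$ is operator convex with $\Gamma(0^+)=0$. For scalars, $P_f(a,b)\le1$ if and only if
$\Gamma(a)\le b$, with equality corresponding to equality.

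Suppose that $P_f(A,B)\le I$. In \eqref{F-2.3} we have $B_0=\Gamma(A_0)$ and $T\le I$, so (A)
gives $\Gamma(A)\le B$. Since $f$ is pmi, $P_f(a^q,\Gamma(a)^q)\le1$, that is,
$\Gamma(a^q)\le\Gamma(a)^q$ for all $a>0$. The L\"owner-Heinz inequality now shows that
$$
W:=B^q-\Gamma(A^q)\ge B^q-\Gamma(A)^q\ge0.
$$
For $\delta>0$ apply \eqref{F-3.1} with $p=p_*$ to the pair
$(A^q\oplus\delta I,\ \Gamma(A^q)\oplus I)$ and $V^*=[I\ \ W^{1/2}]$. We obtain
$$
\big\|P_f\bigl((A^q+\delta W)^{p_*},B^{qp_*}\bigr)\big\|\le\|I+f(\delta)W\|^{p_*}.
$$
Letting $\delta\searrow0$ gives $P_f(A^{qp_*},B^{qp_*})\le I$.
\end{proof}

\begin{Problem}\rm
Proposition \ref{P-6.1} reduces \cite[Problem 4.8]{HSW2} to finding the number $p_*$. We have
no formula for it that covers general $h$. It would also be interesting to find an exact
criterion, like that of Theorem \ref{T-4.4}, for a single exponent $p>2$.
\end{Problem}

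\end{document}
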